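\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\UJ}{\mathrm{UJ}}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal varieties of Jordan algebras of finite basic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic 0. We classify, for every $d$, the varieties of Jordan algebras over $K$ of finite basic rank that are minimal of PI-exponent $d$. Apart from the variety of the Albert algebra, they are generated by Jordan algebras of upper block-triangular matrices whose diagonal blocks are irreducibly represented simple Jordan algebras of total dimension $d$. The identities determine the sequence of diagonal blocks up to reversal. In particular there are finitely many such varieties for each $d$, and we compute their number.
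\end{abstract}

\section*{Introduction}

The size of a variety of algebras is commonly measured by the growth of its codimensions. Giambruno and Zaicev \cite{GZ99} proved that for associative PI-algebras in characteristic 0 the exponential rate of this growth is an integer. They then described the varieties at which this integer jumps, the minimal varieties, and so confirmed a conjecture of Drensky \cite{GZ03a,GZ03b}. Those of finite basic rank are generated by the algebras of upper block-triangular matrices. The same problem has since been studied for associative algebras with additional structure, see for example \cite{DN,LR} and their references.

Let us recall the definitions. The $n$-th codimension $c_n(\V)$ of a variety $\V$ is the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $\V$. The exponent is $\exp\V=\lim\sqrt[n]{c_n(\V)}$, if the limit exists. The variety $\V$ is \emph{minimal of exponent $d$}, where $0<d<\infty$, if $\exp\V=d$ and $\limsup\sqrt[n]{c_n(\mathcal U)}<d$ for every proper subvariety $\mathcal U$. It has \emph{finite basic rank} if it is generated by a finitely generated algebra.

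For Jordan algebras the exponent is known to be an integer in finite dimension. This was proved in \cite{GZ10} for special simple algebras, and by Giambruno, Shestakov and Zaicev \cite{GSZ} in general. Drensky and Racine \cite{DR} distinguished the simple Jordan algebras by their identities. Much less is known about minimal varieties. The closest results, due to Popov and to Martino, concern exponent 2. Here $\UJ_n$ is the Jordan algebra of upper triangular matrices of order $n$.

\begin{Thm}[\cite{Po,Ma}]\label{old}
Let the base field have characteristic 0.
\begin{enumerate}
\item The variety $\var(\UJ_2)$ has exponent 2, and its proper subvarieties have polynomial growth.
\item A finite dimensional special Jordan algebra $A$ has polynomially bounded codimensions if and only if $\UJ_2\notin\var(A)$.
\end{enumerate}
\end{Thm}

To our knowledge no classification was available for any $d\ge3$. In this paper we obtain it for all $d$ and all Jordan varieties of finite basic rank, special or not. To a sequence $w=(S_1,\ldots,S_m)$ of special simple Jordan algebras we attach the algebra $\UJ(w)$ of upper block-triangular matrices with $i$-th diagonal block in $S_i$. Our main result, Theorem~\ref{main}, says that the minimal varieties are exactly those generated by the algebras $\UJ(w)$ and by the Albert algebra. The exponent of $\UJ(w)$ is $\sum\dim S_i$, and the variety determines $w$ up to reversal. Theorem~\ref{old} follows as a special case.

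The method comes from the classification of the group gradings on $\UJ_n$ by Koshlukov and Yasumura \cite{KY}, which builds on \cite{DKV}. There an elementary grading is encoded by the sequence of degrees above the diagonal. Polynomials modelled on the longest nonzero product of strictly triangular matrices recover this sequence up to reversal, and idempotents reduce an arbitrary grading to the model ones. We follow this plan with simple algebras in place of group elements. Two changes are needed. We have no graded variables, so the entries of the sequence are detected by alternating polynomials. Also, a Jordan product of matrix units is nonzero for many orderings of its factors. In \cite{KY} this is handled by a combinatorial lemma which applies when two algebras have the same identities. We only have an inclusion of varieties, so we construct a Jordan polynomial in which just one ordering and its reverse survive.

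The use of traces on alternating polynomials is due to Razmyslov \cite{Ra} and Zubrilin \cite{Zu}. The passage to finite dimension in Section~\ref{sfg} belongs to Kemer's theory (see \cite{KKR}), which Vais and Zelmanov \cite{VZ} carried over to finitely generated Jordan algebras. We prove directly the weak form that we need, and we claim no novelty for the existence of the exponent. Varieties of infinite basic rank behave differently (see the final remark) and are not classified here.

\section{Notations}

The field $K$ has characteristic 0. Codimensions and inclusions between varieties are not affected by extending $K$. We write $a\circ b$ for the Jordan product; in an associative algebra $a\circ b=\frac12(ab+ba)$. Products without parentheses are left normed. Operators act on the right, $R_a$ is the multiplication by $a$, and the $R_a$ generate the multiplication algebra. A Jordan algebra is PI if it satisfies an identity that fails in some special Jordan algebra.

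A polynomial is \emph{alternating} in a set $X=\{x_1,\ldots,x_q\}$ if it is linear in each $x_i$ and skew-symmetric in them. Different alternating sets are always disjoint. We put $\Alt_X=\frac1{q!}\sum_\sigma\sgn(\sigma)\sigma$. If $f$ is alternating in $X$ and $T$ is a multiplication operator in variables outside $X$, then
\[
\delta_X(T)f=\sum_{i=1}^q f(x_1,\ldots,x_iT,\ldots,x_q)
\]
is again alternating in $X$. Whenever $X$ is evaluated in a $q$-dimensional subspace $S$ invariant under the value of $T$, we have
\begin{equation}\label{trace}
\delta_X(T)f=\tr(T|_S)\,f.
\end{equation}

We use the following classical facts, see \cite{Ja,ZSSS}.

\medskip\noindent\textbf{(A)} Every Jordan product of $a_0,\ldots,a_n$ is a linear combination of left normed products $a_0\circ c_1\circ\cdots\circ c_r$, where each $c_s$ is some $a_i$ or some $a_i\circ a_j$, and each of $a_1,\ldots,a_n$ is used once. This follows from the identity
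\[
R_{(a\circ c)\circ b}=R_{a\circ b}R_c+R_{b\circ c}R_a+R_{a\circ c}R_b-R_aR_bR_c-R_cR_bR_a.
\]

\noindent\textbf{(B)} Let $e_1,\ldots,e_m$ be orthogonal idempotents of $A$, and let $e_0=1-\sum e_i$ in the unital hull. The Peirce decomposition $A=\bigoplus_{0\le i\le j\le m}A_{ij}$, with $A_{ji}=A_{ij}$, satisfies $A_{ij}\circ A_{jk}\subseteq A_{ik}$ for $i\ne k$, and $A_{ij}\circ A_{ij}\subseteq A_{ii}+A_{jj}$. Two components without a common index have product zero. Let $A_\lambda(e)$ be the $\lambda$-eigenspace of $R_e$, for an idempotent $e$. If $x\in A_{1/2}(e)$, and $a,b$ lie both in $A_0(e)$ or both in $A_1(e)$, then
\begin{equation}\label{peirce}
x\circ(a\circ b)=x\circ a\circ b+x\circ b\circ a.
\end{equation}
If $a\in A_0(e)$ and $b\in A_1(e)$, then $R_a$ and $R_b$ commute.

\medskip\noindent\textbf{(C)} A finite dimensional Jordan algebra is the direct sum of a semisimple subalgebra $S$ and its radical $N$. The form $\tr(R_{a\circ b}|_S)$ is nondegenerate on $S$. The $R_c$, $c\in N$, generate a nilpotent ideal of the multiplication algebra. Thus, by (A), every product with sufficiently many factors from $N$ is zero.

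\medskip\noindent\textbf{(D)} Over an algebraically closed field, the finite dimensional simple Jordan algebras are:
\begin{itemize}
\item the field $K$;
\item the algebras $J_q$, $q\ge3$, of a nondegenerate symmetric bilinear form, where $\dim J_q=q$;
\item for $n\ge3$, the symmetric matrices of order $n$, all matrices of order $n$, and the matrices of order $2n$ symmetric under the symplectic involution;
\item the Albert algebra $\mathbb A$, of dimension 27.
\end{itemize}
We realize $J_q$ as the span of the identity matrix and $q-1$ anticommuting rational matrices of order $2^{\lfloor(q-1)/2\rfloor}$ with squares $\pm1$. In this way each $S\ne\mathbb A$ is a fixed Jordan algebra of matrices, of order $n(S)$ say. Its unital special universal envelope $U(S)$ is either $M_{n(S)}(K)$ or the sum of two copies of it. In the second case the two irreducible representations differ by an automorphism of $S$. Hence the image of $S$ in any irreducible representation of $U(S)$ is conjugate to the fixed one. Also $U(\mathbb A)=0$.

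These algebras and their realizations are defined over $\mathbb Q$ (for $\mathbb A$ take the split form). Over an arbitrary $K$, ``simple algebra'' will mean an algebra from this list.

\medskip
We begin with the model algebras and show that their identities distinguish them. Afterwards we prove that every variety under consideration contains a model algebra with the same exponent.

\section{Block-triangular algebras}

\begin{Def}
A \emph{word} is a nonempty sequence $w=(S_1,\ldots,S_m)$ of special simple algebras, or the one-letter sequence $(\mathbb A)$. Its \emph{weight} is $|w|=\sum\dim S_i$, and $\rev w=(S_m,\ldots,S_1)$. We put $\UJ(\mathbb A)=\mathbb A$, and otherwise
\[
\UJ(w)=\begin{pmatrix}S_1&*&\cdots&*\\ &S_2&\cdots&*\\ &&\ddots&\vdots\\ 0&&&S_m\end{pmatrix},
\]
where for $i<j$ the block $(i,j)$ is an arbitrary $n(S_i)\times n(S_j)$ matrix.
\end{Def}

For instance $\UJ_n=\UJ(K,\ldots,K)$. We have $\UJ(w)=S_1\oplus\cdots\oplus S_m\oplus N$, where $N$ consists of the matrices with zero diagonal blocks. Every product with $m$ factors from $N$ is zero. The projections $\pi_i\colon\UJ(w)\to S_i$ are homomorphisms. We denote the unit of $S_i$ by $e_i$.

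In the lemmas of this section $K$ is algebraically closed.

\begin{Lemma}\label{mirror}
The algebras $\UJ(w)$ and $\UJ(\rev w)$ are isomorphic.
\end{Lemma}
\begin{proof}
Assume $m\ge2$. The reflection in the secondary diagonal preserves the Jordan product and reverses the order of the blocks. The new diagonal blocks are irreducible representations of $S_m,\ldots,S_1$. By (D), conjugation by a block diagonal matrix brings them to the fixed form.
\end{proof}

The next polynomials will play the role of graded variables.

\begin{Lemma}\label{letter}
Let $S$ be simple of dimension $q$. There is a polynomial $g_S$, alternating in a set $X$ of $q$ variables and depending on further variables, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $g_S=2\,g\circ y\circ y-g\circ(y\circ y)$ for a polynomial $g$ and a variable $y\notin X$, so that $g_S=ygy$ in special algebras;
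\item $g_S$ takes the value $1\in S$ under an evaluation in $S$ with $y=1$;
\item $g_S$ is an identity for every simple algebra $S'\not\simeq S$ of dimension $q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $h$ is alternating in $x_1,\ldots,x_r$, where $r<q$, and has a nonzero value in $S$ with $x_i=b_i$. Choose $b_0$ outside the span of the $b_i$. By Burnside's theorem the multiplication algebra of $S$ contains an operator $T$ with $b_0T=1$ and $b_iT=0$ for $i\ge1$. Replace the elements of $S$ occurring in $T$ by new variables. Then
\[
\sum_{i=0}^r(-1)^i\,h(x_0,\ldots,\widehat{x_i},\ldots,x_r)\circ(x_iT)
\]
is alternating in $r+1$ variables and takes the same nonzero value. Starting with $h=x_1$, we reach a non-identity $h$ of $S$ alternating in a set $X$ of $q$ variables.

Let $q>1$. Let $n\ge2$ be the degree of $S$, and $p$ the dimension of the off-diagonal Peirce spaces of a complete system of primitive orthogonal idempotents. Then $q=n+pn(n-1)/2$, and the pair $(q,n)$ determines $S$. The linear combinations $a$ of such systems are Zariski dense in $S$. If $a$ has coefficients $\alpha_1,\ldots,\alpha_n$, the eigenvalues of $R_a$ are the $\alpha_i$, once each, and the $(\alpha_i+\alpha_j)/2$, $i<j$, each $p$ times. With $\Delta=\sum_{i<j}(\alpha_i-\alpha_j)^2$ this gives
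\[
\tr R_{a\circ a}-\tr(R_a^2)=\frac p4\,\Delta,\qquad
q\tr R_{a\circ a}-(\tr R_a)^2=\frac{q^2}{n^2}\,\Delta.
\]
So, for all $a\in S$, the first expression is $\gamma(S)=pn^2/(4q^2)$ times the second. For fixed $q$ the number $pn^2=2(q-n)\frac n{n-1}$ strictly decreases with $n$. Hence $\gamma(S')\ne\gamma(S)$ for every $S'$ as in (iii).

For each of these finitely many $S'$ apply to $h$ the operator
\[
\delta_X(R_{a\circ a})-\delta_X(R_a^2)-\gamma(S')\bigl(q\,\delta_X(R_{a\circ a})-\delta_X(R_a)^2\bigr),
\]
where $a$ is a new variable. By \eqref{trace} the result vanishes on every $S'$. It does not vanish on $S$, since we may choose $a$ with $\Delta\ne0$. When $q=1$ there is no $S'$ and we omit this step.

A nonzero value of the resulting polynomial generates $S$ as an ideal. Applying a suitable multiplication operator in new variables, we get a polynomial $g$ with value $1$. Define $g_S$ by (i), with a new variable $y$.
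\end{proof}

Let $*$ be the involution of the free associative algebra that fixes the variables. Put $[a,b]=ab-ba$ and
\[
h_1=u_1,\qquad h_{k+1}=[a,h_k]\,u_{k+1}.
\]
The following lemma is in the spirit of Zelmanov's tetrad eaters.

\begin{Lemma}\label{eater}
For each $r$ there is a Jordan polynomial $E_r(a;u_1,\ldots,u_r)$, linear in every $u_k$, which equals $h_r+h_r^*$ in all special Jordan algebras.
\end{Lemma}
\begin{proof}
We show by induction on $k$ that $a^ih_k+(a^ih_k)^*$ is a Jordan polynomial for all $i\ge0$. For $k=1$ it is $a^iu_1+u_1a^i$. Let $h=a^ih_k$ and $u=u_{k+1}$, so that $a^ih_{k+1}=[a,h]u$. By induction $v=h+h^*$ and $v'=ah+h^*a$ are Jordan polynomials. Expanding, we find
\[
[a,h]u+([a,h]u)^*=(v'u+uv')-(vau+uav).
\]
The right side equals $2\,v'\circ u-2(v\circ a\circ u+u\circ a\circ v-v\circ u\circ a)$.
\end{proof}

\begin{Def}\label{fw}
Let $w=(S_1,\ldots,S_r)$ have weight $d$. For $1\le\nu\le d$ and $1\le k\le r$, let $g_{\nu k}$ be a copy of $g_{S_k}$ in its own variables, with alternating set $X_{\nu k}$. Take new variables $a,z_1,\ldots,z_r$ and put
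\[
u_k=z_k\circ g_{1k}\circ\cdots\circ g_{dk},\qquad
X_\nu=\begin{cases}X_{\nu1}\cup\cdots\cup X_{\nu r}\cup\{z_\nu\},&\nu<r,\\ X_{\nu1}\cup\cdots\cup X_{\nu r},&\nu\ge r.\end{cases}
\]
We define $f_w=\Alt_{X_1}\cdots\Alt_{X_d}E_r(a;u_1,\ldots,u_r)$.
\end{Def}

Thus $r-1$ of the alternating sets have $d+1$ elements. The others, among them $X_d$, have $d$ elements.

\begin{Lemma}\label{good}
The polynomial $f_w$ has a nonzero value in $\UJ(w)$ under an evaluation that sends $X_d$ to a basis of $S_1\oplus\cdots\oplus S_r$.
\end{Lemma}
\begin{proof}
Evaluate the variables of $g_{\nu k}$ in $S_k$ as in Lemma~\ref{letter}(ii). Then $g_{\nu k}=e_k$, and $X_{\nu k}$ goes to a basis of $S_k$. Put $a=e_1$ and $z_r=e_r$. For $k<r$ choose $z_k$ in the block $(k,k+1)$ so that $z_1\cdots z_{r-1}\ne0$. The case $r=1$ is clear, so let $r\ge2$.

Permute the variables within the sets $X_\nu$. By Lemma~\ref{letter}(i) the new value of $g_{\nu k}$ still lies in the block $(k,k)$, so it equals its image under $\pi_k$. It is therefore zero unless all its alternating arguments lie in $S_k$. Hence only the permutations that preserve every $X_{\nu k}$ contribute to $f_w$, and they contribute equally.

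So the value of $f_w$ is a nonzero multiple of $E_r(e_1;z_1,\ldots,z_r)$. Under this substitution $h_k=z_1\cdots z_k$ for all $k$. Moreover $h_2^*=-z_2z_1=0$, whence $h_k^*=0$ for $k\ge2$. The value of $E_r$ is $z_1\cdots z_{r-1}\ne0$.
\end{proof}

\begin{Lemma}\label{bad}
If $|w'|=|w|$ and $f_w$ is not an identity for $\UJ(w')$, then $w'=w$ or $w'=\rev w$.
\end{Lemma}
\begin{proof}
Write $\UJ(w')=S_1'\oplus\cdots\oplus S_m'\oplus N$, with projections $\pi_l$ onto $S_l'$. Fix an evaluation with $f_w\ne0$, and consider the values of the tensors
\[
\Gamma_\nu=\begin{cases}\Alt_{X_\nu}(g_{\nu1}\otimes\cdots\otimes g_{\nu r}\otimes z_\nu),&\nu<r,\\ \Alt_{X_\nu}(g_{\nu1}\otimes\cdots\otimes g_{\nu r}),&\nu\ge r.\end{cases}
\]
The expression $E_r(a;u_1,\ldots,u_r)$ is linear in every $g_{\nu k}$ and $z_k$. Hence the value of $f_w$ is a multilinear function of $\Gamma_1,\ldots,\Gamma_d$. Split each $\Gamma_\nu$ into components, by projecting every tensor factor onto one of $S_1',\ldots,S_m',N$. Choose one component of each $\Gamma_\nu$ so that the function is nonzero on them.

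Call a component \emph{diagonal} if none of its factors is $N$. At most $m-1$ of the chosen components are not diagonal. A diagonal component depends only on the values of the variables modulo $N$, and $\dim\UJ(w')/N=d$. So for $\nu<r$ all diagonal components of $\Gamma_\nu$ vanish. It follows that $r\le m$.

Since $m\le d$, some chosen component is diagonal. It has the form
\[
\Alt_{X_\nu}\bigl(\pi_{l_1}(g_{\nu1})\otimes\cdots\otimes\pi_{l_r}(g_{\nu r})\bigr)\ne0,\qquad\nu\ge r.
\]
The factor $\pi_{l_k}(g_{\nu k})$ is obtained by evaluating $g_{S_k}$ at the projections of its arguments onto $S'_{l_k}$. Hence $g_{S_k}$ is not an identity for $S'_{l_k}$. Alternation over more than $\dim S_l'$ variables that enter only through $\pi_l$ gives zero, so
\[
\sum_{k:\ l_k=l}\dim S_k\le\dim S_l',\qquad l=1,\ldots,m.
\]
Both sides add up to $d$, so all these are equalities. Thus $k\mapsto l_k$ is onto, and it is a bijection because $r\le m$. Consequently $\dim S_k=\dim S'_{l_k}$, and Lemma~\ref{letter}(iii) gives $S_k=S'_{l_k}$.

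If $m=1$ we are done. Otherwise $\UJ(w')$ is special and we may compute $E_r$ as $h_r+h_r^*$. In every associative monomial of this expression the factors $g_{\nu1},\ldots,g_{\nu r}$ occur in this order or in the opposite one. In a nonzero product of upper block-triangular matrices, factors lying in single diagonal blocks occur in nondecreasing order of the blocks. Therefore $(l_1,\ldots,l_m)$ is $(1,\ldots,m)$ or $(m,\ldots,1)$.
\end{proof}

The exponent of $\UJ(w)$ can be found from \cite{GSZ}. We include the lower bound because it follows quickly from Lemma~\ref{good}.

\begin{Lemma}\label{lower}
If $|w|=d$, then $c_n(\UJ(w))\ge\alpha n^{-\beta}d^n$ for some $\alpha,\beta>0$ and all $n$.
\end{Lemma}
\begin{proof}
Let $S=\bigoplus S_k$. Linearizing a suitable multihomogeneous component of $f_w$, we get a multilinear polynomial $f$, of degree $n_0$ say. It is alternating in $X=X_d$ and has a value $v\ne0$ with $X$ sent to a basis of $S$. Apply to $f$ the operator
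\[
\sum_\sigma\sgn(\sigma)\,\delta_X(R_{y_1\circ y'_{\sigma(1)}})\cdots\delta_X(R_{y_d\circ y'_{\sigma(d)}})
\]
$\mu$ times, each time with $2d$ new variables. Keep the values of the old variables, and let the new ones range over $S$. By \eqref{trace}, each application multiplies the value by $\det\bigl(\tr(R_{y_i\circ y'_j}|_S)\bigr)$. By (C) this is a nonzero constant times $\det(y_1,\ldots,y_d)\det(y'_1,\ldots,y'_d)$.

As a function of the new variables, the value is thus a nonzero multiple of $v$ times a product of $2\mu$ determinants. Under permutations of the $2\mu d$ variables this product generates the irreducible module whose diagram is the rectangle with $d$ rows and $2\mu$ columns. The dimension of this module is a lower bound for $c_n$ when $n=n_0+2\mu d$, and the hook formula gives the estimate for these $n$. Since $\UJ(w)$ has a unit, $c_n$ is positive and nondecreasing, and the estimate extends to all $n$.
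\end{proof}

Extending scalars and combining Lemmas~\ref{mirror}, \ref{good} and \ref{bad}, we can compare the model algebras over any field of characteristic 0.

\begin{Thm}\label{rigid}
Let $w$ and $w'$ be words of the same weight. Then $\UJ(w)\in\var(\UJ(w'))$ if and only if $w'=w$ or $w'=\rev w$. In this case the two algebras generate the same variety.
\end{Thm}

\section{Finite dimensional algebras}

In this section $K$ is algebraically closed. We do not assume our algebras to be special. First we replace an arbitrary product that meets several idempotents by a product along a path.

\begin{Lemma}\label{path}
Let $e_1,\ldots,e_m$, $m\ge2$, be orthogonal idempotents of a Jordan algebra $A$. Suppose that some nonzero product of elements of $A$ has a factor from each of $A_{11},\ldots,A_{mm}$. Then, after renumbering the idempotents,
\[
A_{12}\circ A_{23}\circ\cdots\circ A_{m-1,m}\ne0.
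\]
\end{Lemma}
\begin{proof}
Say that the indices $i$ and $j$ \emph{occur} in a nonzero element of $A_{ij}$. Apply (A) and split the resulting factors into Peirce components. Since $A_{ii}\circ A\subseteq\sum_jA_{ij}$, we obtain a product $c_0\circ\cdots\circ c_r\ne0$ of elements of Peirce spaces in which each of $1,\ldots,m$ occurs. Pass to the shortest initial segment with this property. If $r=0$, then $m=2$ and $c_0\in A_{12}$, as required.

Let $r>0$ and $v=c_0\circ\cdots\circ c_{r-1}$. Some index, say 1, occurs in $c_r$ only. Then $c_0,\ldots,c_{r-1}\in A_0(e_1)$. As $v\circ c_r\ne0$, we have $c_r\in A_{1q_0}$ with $q_0\ne1$. If $q_0\ne0$, then $q_0$ occurs in an earlier factor, for otherwise $v\in A_0(e_1+e_{q_0})$ and $v\circ c_r=0$. Thus all of $2,\ldots,m$ occur in $c_0,\ldots,c_{r-1}$.

By repeated use of \eqref{peirce}, $c_r\circ v$ is a sum of products $c_r\circ d_1\circ\cdots\circ d_r$, where $d_1,\ldots,d_r$ is a permutation of $c_0,\ldots,c_{r-1}$. Choose a nonzero one and put $y_s=c_r\circ d_1\circ\cdots\circ d_s$. By (B) there are indices $q_s\ne1$ with
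\[
y_s\in A_{1q_s},\qquad d_s\in A_{q_{s-1}q_s}.
\]
The sequence $q_0,\ldots,q_r$ contains each of $2,\ldots,m$. Renumber these indices so that their first appearances are at places $s_2<\cdots<s_m$. Then $y_{s_2}\in A_{12}$, and it suffices to prove that $y_{s_l}\in y_{s_{l-1}}\circ A_{l-1,l}$ for $l\ge3$.

Put $P=\sum_{q\ne1,l}A_{1q}$, $Q=\sum_{q\ne1,l}A_{ql}$ and $D=A_0(e_1+e_l)$. Let $y\in P$, $b\in D$ and $x\in Q$. Then $y\circ x\in A_{1l}$, so $y\circ x\circ b=0$, and \eqref{peirce} gives
\[
y\circ b\circ x=y\circ(b\circ x),\qquad b\circ x\in Q.
\]
For $s<s_l$ we have $y_s\in P$ and $d_s\in D$, while $d_{s_l}\in Q$. Applying the last formula repeatedly, we get $y_{s_l}=y_{s_{l-1}}\circ x$ for some $x\in Q$. Since $y_{s_{l-1}}\in A_{1,l-1}$, only the component of $x$ in $A_{l-1,l}$ contributes.
\end{proof}

\begin{Lemma}\label{chain}
Let $S_1,\ldots,S_m$, $m\ge2$, be simple subalgebras of a finite dimensional Jordan algebra $A$, whose units $e_1,\ldots,e_m$ are orthogonal. If $A_{12}\circ\cdots\circ A_{m-1,m}\ne0$, then all $S_i$ are special and $\UJ(S_1,\ldots,S_m)\in\var(A)$.
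\end{Lemma}
\begin{proof}
Write $x\cdot y=2\,x\circ y$ and $U_i=U(S_i)$. By (B), for $1\le i<j$ this product makes $A_{ij}$ a unital $(U_i,U_j)$-bimodule. As all $A_{k,k+1}$ are nonzero, every $U_i$ is nonzero, and so $S_i$ is special.

Let $x\in A_{ij}$, $y\in A_{jk}$, $z\in A_{kl}$, where $1\le i\le j\le k\le l$ and no three of the indices are equal. We claim that $(x\cdot y)\cdot z=x\cdot(y\cdot z)$. If $i<j$, this is \eqref{peirce} for $e_i$, because $x\circ z\circ y=0$. The case $k<l$ is symmetric. If $i=j<k=l$, then $R_x$ and $R_z$ commute. This proves the claim. Hence for $i<j<k$ the product induces bimodule homomorphisms $A_{ij}\otimes_{U_j}A_{jk}\to A_{ik}$, and these are associative.

The bimodules are completely reducible by (D). So there are simple sub-bimodules $P_k\subseteq A_{k,k+1}$ with $P_1\cdot P_2\cdots P_{m-1}\ne0$. We have $P_k\simeq\Hom(V'_{k+1},V_k)$, where $V_k$ and $V'_k$ denote simple left $U_k$-modules. For $1<k<m$ the condition $P_{k-1}\otimes_{U_k}P_k\ne0$ forces $V'_k\simeq V_k$. Identify these modules and put $V_m=V_m'$. Composition of linear maps then identifies
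\[
P_i\otimes_{U_{i+1}}\cdots\otimes_{U_{j-1}}P_{j-1}
\]
with the simple bimodule $\Hom(V_j,V_i)$. The product of $A$ gives bimodule homomorphisms $\varphi_{ij}\colon\Hom(V_j,V_i)\to A_{ij}$ such that $\varphi_{ik}(xy)=\varphi_{ij}(x)\cdot\varphi_{jk}(y)$. They are nonzero, hence injective.

By (D), the Jordan algebra $\bigoplus_iS_i\oplus\bigoplus_{i<j}\Hom(V_j,V_i)$ of operators on $\bigoplus V_i$ is isomorphic to $\UJ(S_1,\ldots,S_m)$. Map it to
\[
A\otimes K[\xi_1,\ldots,\xi_{m-1}]/(\xi_1^2,\ldots,\xi_{m-1}^2)
\]
by $s\mapsto s\otimes1$ on $S_i$, and by $x\mapsto\varphi_{ij}(x)\otimes\xi_i\cdots\xi_{j-1}$ on $\Hom(V_j,V_i)$. The map is injective and preserves products with a factor in some $S_i$. Consider two off-diagonal blocks $(i,j)$ and $(k,l)$. If $j=k$ or $l=i$, their product is preserved by the formula for $\varphi$. Otherwise their product is zero. So is the product of their images, since either some $\xi_s$ is repeated or the Peirce spaces have no common index. Thus we have an embedding into an algebra of $\var(A)$.
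\end{proof}

\begin{Thm}\label{findim}
Let $A$ be a finite dimensional Jordan algebra and let $t\ge1$. Suppose that for every $\mu$ some non-identity of $A$ is alternating in $\mu$ sets of $t$ variables. Then $\UJ(w)\in\var(A)$ for some word $w$ with $|w|\ge t$.
\end{Thm}
\begin{proof}
Write $A=S_1\oplus\cdots\oplus S_p\oplus N$ as in (C), with $S_i$ simple. Choose $\mu$ so that products with $\mu$ factors from $N$ vanish. Take a multilinear non-identity with $\mu$ alternating sets of size $t$, and a nonzero evaluation of it in a basis adapted to this decomposition. One of the sets receives no element of $N$. It goes to $t$ distinct basis elements, so the simple components that it meets, say $S_1,\ldots,S_m$, have total dimension at least $t$. If $m=1$, take $w=(S_1)$. Otherwise apply Lemma~\ref{path} to a monomial with nonzero value, and then Lemma~\ref{chain}.
\end{proof}

\section{Finitely generated algebras}\label{sfg}

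Now $K$ is any field of characteristic 0, and $\V$ is generated by a finitely generated Jordan PI-algebra. We use the following theorems.
\begin{itemize}
\item The universal multiplicative envelope of a finitely generated Jordan PI-algebra is PI (Medvedev \cite{Me}). Hence so is its multiplication algebra, which is finitely generated by (A).
\item A finitely generated associative PI-algebra has polynomial growth (Shirshov) and satisfies a Capelli identity $\sum_\sigma\sgn(\sigma)y_0x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n=0$ (Kemer), see \cite{KKR}.
\item An associative nil algebra of bounded index is nilpotent (Nagata, Higman), and a finitely generated solvable Jordan algebra is nilpotent (Zhevlakov), see \cite{ZSSS}.
\end{itemize}

\begin{Lemma}\label{capelli}
There is an integer $\kappa$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every polynomial alternating in $\kappa+1$ variables is an identity of $\V$.
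\item Let $f$ be a multilinear non-identity of $\V$ and let $Y'$ be a subset of its variables. Then $f$ remains a non-identity after some substitution of new variables $z_1,\ldots,z_\kappa$, with repetitions allowed, for the variables in $Y'$.
\item Every subvariety of $\V$ is generated by a PI-algebra with $\kappa$ generators.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\V=\var(A)$, where $A$ is generated by $a_1,\ldots,a_p$. Let the unital multiplication algebra of $A$ satisfy the Capelli identity with $n$ alternating variables, and put $\kappa=(p+1)n$. Take a multilinear polynomial alternating in $x_0,\ldots,x_\kappa$, and replace its other variables by monomials in the $a_j$. By (A) the result is a combination of alternations of products $x_0\circ c_1\circ\cdots\circ c_r$. Here each $c_s$ either contains no $x_i$, or is one of $x_i$, $x_i\circ a_j$, $x_i\circ x_j$. A product with a factor $x_i\circ x_j$ alternates to zero. In any other product, some $n$ of the variables $x_1,\ldots,x_\kappa$ occur in the same one of the $p+1$ forms $x$, $x\circ a_1$, \dots, $x\circ a_p$. Alternation over these $n$ variables gives zero by the Capelli identity.

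(ii) Consider the multilinear polynomials in the variables of $f$, modulo the identities of $\V$, as a module for the symmetric group of $Y'$. The elements killed by all the substitutions form a submodule. Suppose it has an irreducible submodule. By (i) its diagram has at most $\kappa$ rows. So it contains a nonzero element which is symmetric in each of at most $\kappa$ sets partitioning $Y'$. In characteristic 0, identifying the variables within each set does not kill this element, a contradiction.

(iii) Property (i), and hence (ii), holds in every subvariety. So the subvariety is generated by its free algebra of rank $\kappa$.
\end{proof}

For the rest of this section $\V$ is not nilpotent. Let $t=t(\V)$ be the largest integer such that, for every $\mu$, some non-identity of $\V$ is alternating in $\mu$ sets of $t$ variables. Then $1\le t\le\kappa$.

\begin{Lemma}\label{upper}
We have $c_n(\V)\le\alpha n^\beta t^n$ for some $\alpha,\beta>0$ and all $n$.
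\end{Lemma}
\begin{proof}
Choose $\mu$ so that all polynomials alternating in $\mu$ sets of size $t+1$ are identities. Let $\lambda$ be the diagram of an irreducible constituent of the multilinear part of degree $n$ of $\V$. This constituent contains a nonzero element alternating in sets whose sizes are the column lengths of $\lambda$. So $\lambda$ has at most $\kappa$ rows, and at most $\kappa\mu$ boxes below row $t$. The number of its standard tableaux is then at most $n^{\kappa\mu}t^n$.

By Schur--Weyl duality the number of constituents is at most the dimension of the component of degree $n$ of the free algebra of rank $\kappa$ in $\V$. This dimension is polynomially bounded, by (A) and the theorems of Medvedev and Shirshov.
\end{proof}

Call a set of variables \emph{small} if it has $t$ elements and \emph{big} if it has $t+1$. Let $s\ge0$ be the largest integer such that there are non-identities alternating in $s$ big sets and arbitrarily many small sets. It exists by the maximality of $t$. Choose $\mu_0$ so that every polynomial alternating in $s+1$ big sets and $\mu_0$ small sets is an identity.

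Let $W$ be a union of $s$ big and $\mu_0$ small sets. Let $X=\{x_i\}$ and $X'=\{x_i'\}$ be two more small sets, and put $Y=X\cup X'\cup W$. We write $X[i\to u]$ for the list $X$ with its $i$-th entry replaced by $u$. If $g(X;u)$ is alternating in $X$ and in the sets of $W$, and linear in a further variable $u$, then in $\V$
\begin{equation}\label{swap}
g(X;u)=\sum_{i=1}^t g(X[i\to u];x_i).
\end{equation}
Indeed, the difference is alternating in the additional big set $X\cup\{u\}$.

Let $F$ be the free algebra of $\V$ on $Y\cup Z$, where $Z=\{z_1,\ldots,z_\kappa\}$, and let $F_Z$ be the subalgebra generated by $Z$. Let $M\subseteq F$ consist of the elements alternating in all the sets that form $Y$. Denote by $\mathcal T$ the nonunital tensor algebra of the vector space $F_Z$. We let $b_1\otimes\cdots\otimes b_n\in\mathcal T$ act as $R_{b_1}\cdots R_{b_n}$. Let $C$ be the symmetric algebra of the vector space $\mathcal T$, with canonical linear map $\theta\colon\mathcal T\to C$. Both $\mathcal T$ and $C$ are graded by the degree in $Z$. For $T\in\mathcal T$ define $\varepsilon_j(T)\in C$ by
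\[
\sum_{j\ge0}\varepsilon_j(T)\lambda^j=\exp\Bigl(-\sum_{i\ge1}\theta(T^i)\frac{\lambda^i}i\Bigr).
\]
The next lemma is the argument of Razmyslov and Zubrilin.

\begin{Lemma}\label{CH}
The space $M$ is a $C$-module, with $\theta(T)$ acting as $\delta_X(T)$. Let $g(X;u)$ be a polynomial in $Y\cup Z\cup\{u\}$, linear in $u$ and alternating in all the sets of $Y$. Then
\[
\sum_{j=0}^t\varepsilon_j(T)\,g(X;bT^{t-j})=0,\qquad b\in F_Z,\ T\in\mathcal T.
\]
\end{Lemma}
\begin{proof}
Let $f(X;X')\in M$. Apply \eqref{swap} to $f(X;X'[j\to uT])$, put $u=x_j'$, and sum over $j$. This gives
\[
\delta_{X'}(T)f=\sum_{i,j}f(X[i\to x_j'];X'[j\to x_iT]).
\]
Next apply \eqref{swap}, with $X'$ in place of $X$, to $f(X[i\to u];X')$. Put $u=x_iT$ and sum over $i$. We obtain the same expression for $\delta_X(T)f$. Thus $\delta_X(T)=\delta_{X'}(T)$ on $M$. The operators $\delta_X(T)$ and $\delta_{X'}(T')$ commute, since they act on different variables. This proves the first assertion.

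On an exterior power, the operator induced by $1-\lambda T$ is the exponential of the derivation induced by $\log(1-\lambda T)$. So for $f\in M$
\[
f(X(1-\lambda T))=\sum_j\lambda^j\varepsilon_j(T)f,
\]
where $X(1-\lambda T)$ is the list of the $x_i(1-\lambda T)$. Now apply \eqref{swap} to each coefficient of the power series $g(X;u(1-\lambda T)^{-1})$. Substituting $x_i(1-\lambda T)$ for $x_i$ and $b$ for $u$, we get
\[
g\bigl(X(1-\lambda T);b(1-\lambda T)^{-1}\bigr)=\sum_i g\bigl((X(1-\lambda T))[i\to b];x_i\bigr).
\]
The right side has degree less than $t$ in $\lambda$. The coefficient of $\lambda^t$ on the left is the sum in the statement.
\end{proof}

\begin{Lemma}\label{reduce}
The variety $\V$ contains an algebra $A$, finite dimensional over an algebraically closed extension of $K$, which has non-identities alternating in arbitrarily many small sets.
\end{Lemma}
\begin{proof}
Let $I$ be the ideal of the $C$-algebra $F\otimes C$ generated by the monomials of degree at least 2 in some variable of $Y$, and by the elements
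\[
\chi(b,T)=\sum_{j=0}^t bT^{t-j}\otimes\varepsilon_j(T),\qquad b\in F_Z,\ T\in\mathcal T.
\]
Put $B=(F\otimes C)/I\in\V$.

We first show that $M$ embeds in $B$. On the part of $F\otimes C$ which is multilinear in $Y$, define a $C$-linear map to $M$ by $f\otimes c\mapsto c\cdot\Alt f$, alternating over all the sets of $Y$. It is the identity on $M\otimes1$. The part of $I$ which is multilinear in $Y$ is spanned over $C$ by the elements $g(\chi(b,T))$, where $g(u)$ is a monomial multilinear in $Y\cup\{u\}$. Our map kills these elements, by Lemma~\ref{CH} applied to $\Alt g$. Hence $(M\otimes1)\cap I=0$.

Next we show that $B$ is a finitely generated $C$-module. The ideal $I$ is invariant under scaling all variables, with the induced action on $C$. So $B$ is graded by total degree. Let $C_+$ be the part of $C$ of positive degree. The algebra $B/C_+B$ is a quotient of $F$ in which all $bT^t$ vanish. The multiplication algebra of the image of $F_Z$ is thus nil of bounded index, so this image is nilpotent. The ideal generated by $Y$ is nilpotent too. Hence $B/C_+B$ is solvable, and by Zhevlakov's theorem it is nilpotent and finite dimensional. By induction on the degree, lifts of a homogeneous basis of it span $B$ over $C$.

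Choose a finite set spanning $B$ over $C$ and containing the images of $Y\cup Z$. Express the pairwise products of its elements through this set, and let $C'\subseteq C$ be the unital $K$-subalgebra generated by the coefficients. The $C'$-span $B'$ of the set is a subalgebra containing the image of $F$. It is a finite module over the Noetherian ring $C'$.

Given $\mu$, take a multilinear non-identity $f$ of $\V$ alternating in the sets of $Y$ and in $\mu$ further small sets. By Lemma~\ref{capelli}(ii), some substitution from $Z$ for the variables outside $Y$ turns $f$ into a nonzero element of $M$. So $f$ is not an identity of $B'$.

Finally, let $0=\bigcap Q_{\mathfrak p}$ be a primary decomposition in the $C'$-module $B'$, and choose $n$ with $\mathfrak p^nB'\subseteq Q_{\mathfrak p}$ for all these $\mathfrak p$. Then the algebra $B'$ embeds in the finite direct sum of the localizations $(B'/\mathfrak p^nB')_{\mathfrak p}$, all of which lie in $\V$. One summand must have non-identities with arbitrarily many small alternating sets. By Cohen's theorem the Artinian local ring $(C'/\mathfrak p^n)_{\mathfrak p}$ has a coefficient field $L\supseteq K$, and the summand is finite dimensional over $L$. Extend its scalars to the algebraic closure of $L$.
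\end{proof}

\begin{Thm}\label{exponent}
Let $\V$ be a non-nilpotent variety generated by a finitely generated Jordan PI-algebra. Then
\[
\exp\V=t(\V)=\max\{\,|w|\ :\ \UJ(w)\in\V\,\}.
\]
Moreover, $\var(\UJ(w))$ has exponent $|w|$ for every word $w$.
\end{Thm}
\begin{proof}
By Lemma~\ref{reduce} and Theorem~\ref{findim}, $\V$ contains a scalar extension of some $\UJ(w)$ with $|w|\ge t$, and hence $\UJ(w)$ itself. By Lemmas~\ref{lower} and \ref{upper}, every $w$ with $\UJ(w)\in\V$ satisfies
\[
|w|\le\liminf\sqrt[n]{c_n(\V)}\le\limsup\sqrt[n]{c_n(\V)}\le t.
\]
This proves the formula.

Let $w$ have $m$ letters. In a nonzero evaluation in a basis adapted to $\UJ(w)=\bigoplus S_i\oplus N$, every alternating set of size $|w|+1$ receives an element of $N$. So polynomials with $m$ such sets are identities, and $t(\var(\UJ(w)))\le|w|$. The opposite inequality follows from the formula.
\end{proof}

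\section{On the minimal varieties}

We can now prove the classification.

\begin{Thm}\label{main}
Let $K$ be a field of characteristic 0. A variety of Jordan algebras over $K$ of finite basic rank is minimal of exponent $d$ if and only if it is generated by one of the following:
\begin{enumerate}
\item an algebra $\UJ(S_1,\ldots,S_m)$, where the $S_i$ are special simple algebras and $\dim S_1+\cdots+\dim S_m=d$;
\item the Albert algebra, in which case $d=27$.
\end{enumerate}
Two words $w$ and $w'$ give the same variety if and only if $w'=w$ or $w'=\rev w$.
\end{Thm}
\begin{proof}
Let $\V$ be of finite basic rank and minimal of exponent $d$. By Lemma~\ref{lower} it does not contain $\UJ_n$ for $n>d$. So its finitely generated generator is PI. By Theorem~\ref{exponent}, $\V$ contains some $\UJ(w)$ with $|w|=d$, and this algebra generates a subvariety of exponent $d$. By minimality $\V=\var(\UJ(w))$.

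Conversely, let $|w|=d$. The algebra $\UJ(w)$ is finite dimensional, hence PI, and its variety has exponent $d$. Let $\mathcal U$ be a subvariety with $\limsup\sqrt[n]{c_n(\mathcal U)}=d$. By Lemma~\ref{capelli}(iii), Theorem~\ref{exponent} applies to $\mathcal U$. So $\mathcal U$ contains some $\UJ(w')$ with $|w'|=d$. By Theorem~\ref{rigid} this algebra generates $\var(\UJ(w))$, and $\mathcal U$ is not proper.

Words that give the same variety have the same weight, so the last assertion also follows from Theorem~\ref{rigid}.
\end{proof}

The associative minimal varieties were counted in \cite{Dr}. In the Jordan case we have the following formula.

\begin{Cor}
Let $b_d$ be the number of minimal Jordan varieties of finite basic rank and exponent $d$, and put
\[
a(x)=x+\frac{x^3}{1-x}+\sum_{n\ge3}\bigl(x^{n(n+1)/2}+x^{n^2}+x^{n(2n-1)}\bigr).
\]
Then
\[
\sum_{d\ge1}b_dx^d=x^{27}+\frac12\left(\frac{a(x)}{1-a(x)}+\frac{a(x)+a(x^2)}{1-a(x^2)}\right).
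\]
In particular $b_1,\ldots,b_8$ are $1,1,2,3,5,9,14,24$.
\end{Cor}
\begin{proof}
By (D), $a(x)$ counts the special simple algebras by dimension. The first fraction counts the words in these letters and the second counts the palindromes. Their mean counts the words up to reversal. The term $x^{27}$ accounts for $\mathbb A$.
\end{proof}

For example, the minimal varieties of exponent 3 are generated by $\UJ_3$ and $J_3$. Those of exponent 4 are generated by $\UJ_4$, $\UJ(K,J_3)$ and $J_4$.

\begin{Cor}\label{small}
For every integer $d\ge1$ there is a finite list of algebras such that a variety $\V$ generated by a finitely generated Jordan PI-algebra has $\exp\V\le d$ if and only if it contains none of them. For such $\V$:
\begin{enumerate}
\item $c_n(\V)$ is polynomially bounded if and only if $\UJ_2\notin\V$;
\item $\exp\V\le2$ if and only if $\UJ_3\notin\V$ and $J_3\notin\V$.
\end{enumerate}
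\end{Cor}
\begin{proof}
We may assume that $K$ is algebraically closed and $\V$ is not nilpotent. Put on the list the algebras $\UJ(w)$ with $d<|w|\le2d$, the smallest algebra of dimension greater than $d$ in each of the four infinite series in (D), and $\mathbb A$ if $d<27$. All of them have exponent greater than $d$. Conversely, let $\exp\V>d$, and take $\UJ(w)\in\V$ with $|w|>d$. If some letter of $w$ has dimension greater than $d$, it contains an algebra from the list. Otherwise some initial segment of $w$ has weight greater than $d$ and at most $2d$, and it defines a subalgebra of $\UJ(w)$.

Every simple algebra other than $K$ contains $J_3$, and this gives 2. Take a basis $1,u,v$ of $J_3$ with $u\circ u=v\circ v=1$ and $u\circ v=0$. Then $1,u,\xi v$ span a copy of $\UJ_2$ in $J_3\otimes K[\xi]/(\xi^2)$. So $\UJ_2\notin\V$ if and only if $t(\V)=1$, and 1 follows from Lemmas~\ref{lower} and \ref{upper}.
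\end{proof}

\begin{Remark}
Finite generation cannot be omitted from Corollary~\ref{small}. Mishchenko and Popov \cite{MP} proved that the Jordan variety defined by $(x_1\circ x_2)\circ(x_3\circ x_4)=0$ does not have polynomial growth, although all its proper subvarieties do. Its algebras have no nonzero idempotents, so it contains no $\UJ(w)$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{DKV} O. M. Di Vincenzo, P. Koshlukov, A. Valenti, \emph{Gradings on the algebra of upper triangular matrices and their graded identities}, J. Algebra 275 (2004), 550--566.

\bibitem{DN} O. M. Di Vincenzo, V. C. Nardozza, \emph{Minimal $*$-varieties and superinvolutions}, Israel J. Math. (2024), doi:10.1007/s11856-024-2657-2.

\bibitem{Dr} V. Drensky, \emph{Minimal varieties of associative algebras and transcendental series}, arXiv:2001.01262.

\bibitem{DR} V. Drensky, M. Racine, \emph{Distinguishing simple Jordan algebras by means of polynomial identities}, Comm. Algebra 20 (1992), 309--327.

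\bibitem{GSZ} A. Giambruno, I. Shestakov, M. Zaicev, \emph{Finite-dimensional non-associative algebras and codimension growth}, Adv. in Appl. Math. 47 (2011), 125--139.

\bibitem{GZ99} A. Giambruno, M. Zaicev, \emph{Exponential codimension growth of PI algebras: an exact estimate}, Adv. Math. 142 (1999), 221--243.

\bibitem{GZ03a} A. Giambruno, M. Zaicev, \emph{Minimal varieties of algebras of exponential growth}, Adv. Math. 174 (2003), 310--323.

\bibitem{GZ03b} A. Giambruno, M. Zaicev, \emph{Codimension growth and minimal superalgebras}, Trans. Amer. Math. Soc. 355 (2003), 5091--5117.

\bibitem{GZ10} A. Giambruno, M. Zaicev, \emph{Codimension growth of special simple Jordan algebras}, Trans. Amer. Math. Soc. 362 (2010), 3107--3123.

\bibitem{Ja} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., Providence, 1968.

\bibitem{KKR} A. Kanel-Belov, Y. Karasik, L. H. Rowen, \emph{Computational Aspects of Polynomial Identities, Vol. I: Kemer's Theorems}, 2nd ed., CRC Press, 2016.

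\bibitem{KY} P. Koshlukov, F. Y. Yasumura, \emph{Group gradings on the Jordan algebra of upper triangular matrices}, Linear Algebra Appl. 534 (2017), 1--12.

\bibitem{LR} D. La Mattina, C. Rizzo, \emph{Differential varieties of upper triangular matrices}, arXiv:2608.11032.

\bibitem{Ma} F. Martino, \emph{Varieties of special Jordan algebras of almost polynomial growth}, J. Algebra 531 (2019), 184--196.

\bibitem{Me} Yu. A. Medvedev, \emph{Representations of finitely generated Jordan PI-algebras}, Math. USSR-Izv. 32 (1989), 63--76.

\bibitem{MP} S. P. Mishchenko, A. V. Popov, \emph{The variety of Jordan algebras determined by the identity $(xy)(zt)\equiv0$ has almost polynomial growth}, Math. Notes 87 (2010), 854--859.

\bibitem{Po} A. V. Popov, \emph{Variety of Jordan algebras $\var(UT_2(F)^{(+)})$ has almost polynomial growth}, Moscow Univ. Math. Bull. 67 (2012), 224--227.

\bibitem{Ra} Yu. P. Razmyslov, \emph{Identities of Algebras and Their Representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

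\bibitem{VZ} A. Ya. Vais, E. I. Zelmanov, \emph{Kemer's theorem for finitely generated Jordan algebras}, Soviet Math. (Iz. VUZ) 33 (1989), no. 6, 38--47.

\bibitem{ZSSS} K. A. Zhevlakov, A. M. Slinko, I. P. Shestakov, A. I. Shirshov, \emph{Rings That Are Nearly Associative}, Academic Press, 1982.

\bibitem{Zu} K. A. Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. 186 (1995), 359--370.

\end{thebibliography}

\end{document}
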